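\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\setlist[enumerate,2]{label={\rm(\alph*)}}
\title{\sffamily Moreau's Decomposition for Monotone Operators\\ in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\pair}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}~\big|~{#2}\big\}}
\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\RPP}{\left]0,+\infty\right[}
\newcommand{\pinf}{{+\infty}}
\newcommand{\emp}{\varnothing}
\newcommand{\At}{\widetilde A}
\newcommand{\infconv}{\mathbin{\square}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\sri}{sri}
\DeclareMathOperator{\Id}{Id}
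\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Combettes and Reyes established Moreau's decomposition for convex functions on reflexive Banach spaces, relative to a Legendre function. We extend it to maximally monotone operators of type (D) on arbitrary Banach spaces and find the exact set of points which can be decomposed. We then characterize the operators, and the Legendre functions, for which the original hypotheses remain sufficient. The first characterization yields a converse of the Br\'ezis--Haraux theorem.
\end{abstract}

\section{Introduction}

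In what follows, $\XX$ is a real Banach space, regarded as a subspace of its bidual $\XX^{**}$, and $\pair{\cdot}{\cdot}$ is the pairing on $\XX^{**}\times\XX^*$. Unless otherwise stated, topological notions refer to the norm. The support function of a set $C$ is $\sigma_C$. If $C$ is convex, $\sri C$ consists of those $x\in C$ for which the cone generated by $C-x$ is a closed subspace. The proper lower semicontinuous convex functions on $\XX$ form the class $\Gamma_0(\XX)$. For $\varphi\in\Gamma_0(\XX)$, the biconjugate $\varphi^{**}$ is defined on $\XX^{**}$, and the subgradients of $\varphi^*$ are taken in $\XX^{**}$. Infimal convolution is denoted by $\infconv$ and, for $f\in\Gamma_0(\XX)$, we write
\begin{equation}
U_f=\inte\dom f\quad\text{and}\quad V_f=\inte\dom f^*.
\end{equation}

The subject originates in the following theorem of Moreau.

\begin{proposition}[\cite{More65}]
Let $\XX$ be a Hilbert space, set $q=\|\cdot\|^2/2$, and take $\varphi\in\Gamma_0(\XX)$ and $x\in\XX$. The minimizers $p$ of $\varphi+q(x-\cdot)$ and $p^*$ of $\varphi^*+q(x-\cdot)$ satisfy the following.
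\begin{enumerate}
\item $q(x)=(\varphi\infconv q)(x)+(\varphi^*\infconv q)(x)$.
\item $x=p+p^*$.
\item $\pair{p}{p^*}=\varphi(p)+\varphi^*(p^*)$.
\end{enumerate}
\end{proposition}

Combettes and Reyes replaced $q$ by a Legendre function $f$ in the sense of \cite{BBC01}. On the dual side they used the Bregman distance $D_{f^*}(y^*,z^*)=f^*(y^*)-f^*(z^*)-\pair{\nabla f^*(z^*)}{y^*-z^*}$.

\begin{proposition}[{\cite[Theorem~3.1]{CR}}]
\label{p:CR}
Let $\XX$ be reflexive, let $f\in\Gamma_0(\XX)$ be a Legendre function, and take $\varphi\in\Gamma_0(\XX)$ and $x\in U_f$ such that
\begin{equation}
\label{e:CR}
0\in\sri(\dom f^*-\dom\varphi^*)\quad\text{and}\quad x\in\inte(\dom f+\dom\varphi).
\end{equation}
Then $\varphi+f(x-\cdot)$ and $\varphi^*+D_{f^*}(\cdot,\nabla f(x))$ have unique minimizers $p$ and $p^*$, which satisfy the following.
\begin{enumerate}
\item $f(x)=(\varphi\infconv f)(x)+\varphi^*(p^*)+D_{f^*}(p^*,\nabla f(x))$.
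\item $x=p+\nabla f^*(p^*)$, that is, $p^*=\nabla f(x-p)$.
\item $\pair{p}{p^*}=\varphi(p)+\varphi^*(p^*)$.
\end{enumerate}
\end{proposition}

In terms of $A=\partial\varphi$, the hypotheses \eqref{e:CR} amount to
\begin{equation}
\label{e:H}
V_f\cap\ran A\neq\emp\quad\text{and}\quad x\in U_f+\dom A,
\end{equation}
and (ii) becomes
\begin{equation}
\label{e:res}
x=(\Id+\nabla f^*\circ A)^{-1}x+\nabla f^*\big((\nabla f^*+A^{-1})^{-1}x\big),
\end{equation}
a formula in which the restriction $x\in U_f$ plays no role. It is suggested in \cite[Remark~3.5]{CR} that \eqref{e:res} extends to other maximally monotone operators. The difficulty is to know when its two terms exist. They do when $f$ and $f^*$ are both finite; see \cite{Reem} for reflexive spaces and \cite{Laude} for the identity itself in Euclidean spaces. Beyond that case, the standard tool is the Br\'ezis--Haraux theorem, applied to $\nabla f^*+A^{-1}$ (see also \cite[Section~3.3]{BBC03}, \cite{Bui}, and \cite[Section~5]{CM}). Recall that a monotone operator $A$ is \emph{rectangular}, or $3^*$ monotone, if $\dom A\times\ran A\subset\dom F_A$, where
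\begin{equation}
F_A\colon\XX^{**}\times\XX^*\to\left]-\infty,\pinf\right]\colon(y,y^*)\mapsto\sup_{(a,a^*)\in\gra A}\big(\pair{y}{a^*}+\pair{a}{y^*}-\pair{a}{a^*}\big).
\end{equation}

\begin{proposition}[\cite{BH,Reich}]
\label{p:BH}
Let $\XX$ be reflexive, let $f\in\Gamma_0(\XX)$ be a Legendre function, and let $A\colon\XX\to2^{\XX^*}$ be maximally monotone. If $A$ is rectangular or $\ran A\subset V_f$, then \eqref{e:H} implies \eqref{e:res}.
\end{proposition}

Our aim is to settle the question completely. Without the extra assumption in Proposition~\ref{p:BH}, \eqref{e:H} does not imply \eqref{e:res}. We show that the necessary and sufficient condition is
\begin{equation}
x\in U_f+A^{-1}(V_f).
\end{equation}
All three conclusions of Proposition~\ref{p:CR} then have counterparts (Theorem~\ref{t:1}). They require neither reflexivity, provided that the components may lie in $\XX^{**}$, nor, as far as existence is concerned, any smoothness or strict convexity of $f$. We also find all the operators $A$ for which \eqref{e:H} suffices whatever $f$ is (Theorem~\ref{t:2}), and all the functions $f$ for which it suffices whatever $A$ is (Theorem~\ref{t:3}).

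Section~\ref{sec:2} contains the tools and Section~\ref{sec:3} the results. The existence step, Proposition~\ref{p:dual}, is not a new argument. It is the Fenchel duality method of Simons and Z\u{a}linescu \cite{SZ}, which was developed under interiority conditions in \cite{Borw,Zali} and carried over to operators of type (D) in \cite{Rocco}. The ingredient we add is that failure to decompose is always detected by a pair $(u,u^*)$ such that $\pair{u}{u^*}=0$. Both characterizations rest on this fact.

\section{Monotone operators and kernels}
\label{sec:2}

Fenchel duality will be used in the following form.

\begin{lemma}[\cite{Rock66}]
\label{l:FR}
Let $\mathcal Y$ be a real Banach space and let $h$ and $k$ in $\Gamma_0(\mathcal Y)$ satisfy $\dom h\cap\inte\dom k\neq\emp$. Then $\inf(h+k)(\mathcal Y)=-h^*(y^*)-k^*(-y^*)$ for some $y^*\in\mathcal Y^*$.
\end{lemma}

\subsection{Operators of type (D)}

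\begin{definition}[\cite{Fitz,Goss}]
Let $A\colon\XX\to2^{\XX^*}$ be maximally monotone and define $\At\colon\XX^{**}\to2^{\XX^*}$ by
\begin{equation}
\gra\At=\menge{(y,y^*)\in\XX^{**}\times\XX^*}{(\forall(a,a^*)\in\gra A)\;\pair{y-a}{y^*-a^*}\geq0}.
\end{equation}
\begin{enumerate}
\item $A$ is of \emph{type (D)} if each point of $\gra\At$ is the weak$^*\times$norm limit of a bounded net in $\gra A$.
\item A \emph{representative} of $A$ is a function $h\in\Gamma_0(\XX\times\XX^*)$ which majorizes $\pair{\cdot}{\cdot}$ and agrees with it on $\gra A$.
\end{enumerate}
\end{definition}

Thus, ``of type (D)'' includes maximal monotonicity. In a reflexive space, every maximally monotone operator is of type (D), and $\At=A$. We need three known facts; the best constant in the third is given in \cite{Yang}.

\begin{lemma}
\label{l:known}
Let $\varphi\in\Gamma_0(\XX)$ and let $A\colon\XX\to2^{\XX^*}$ be of type {\rm(D)}.
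\begin{enumerate}
\item $\partial\varphi$ is of type {\rm(D)} and $\widetilde{\partial\varphi}=(\partial\varphi^*)^{-1}$ {\rm\cite{Goss,Rock70}}.
\item The restriction of $F_A$ to $\XX\times\XX^*$ is the smallest representative of $A$ {\rm\cite{Fitz}}.
\item If $\delta\in\RPP$ and $(z,z^*)\in\XX\times\XX^*$ satisfy $F_A(z,z^*)-\pair{z}{z^*}<\delta^2/4$, then $\|a-z\|<\delta$ and $\|a^*-z^*\|<\delta$ for some $(a,a^*)\in\gra A$ {\rm\cite{MS08}, \cite[Theorem~2.6]{VZ}}.
\end{enumerate}
\end{lemma}

We write the support function of $\gra A$ as
\begin{equation}
\sigma_A\colon\XX^{**}\times\XX^*\to\left]-\infty,\pinf\right]\colon(u,u^*)\mapsto\sup_{(a,a^*)\in\gra A}\big(\pair{a}{u^*}+\pair{u}{a^*}\big).
\end{equation}

\begin{lemma}
\label{l:A}
Let $A\colon\XX\to2^{\XX^*}$ be of type {\rm(D)} and let $(u,u^*)\in\XX^{**}\times\XX^*$.
\begin{enumerate}
\item $F_A\geq\pair{\cdot}{\cdot}$ on $\XX^{**}\times\XX^*$, with equality exactly on $\gra\At$.
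\item $\At$ is monotone.
\item If $\sigma_A(u,u^*)<\pinf$, then $\pair{u}{u^*}\leq0$.
\item If $\pair{u}{u^*}=0$ and $(y,y^*)\in\dom F_A$, then $\pair{y}{u^*}+\pair{u}{y^*}\leq\sigma_A(u,u^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): We have $\pair{y}{y^*}-F_A(y,y^*)=\inf_{(a,a^*)\in\gra A}\pair{y-a}{y^*-a^*}$. This infimum is negative off $\gra\At$ and nonnegative on it. In the latter case it is $0$, since $\pair{y-a_i}{y^*-a_i^*}\to0$ along a bounded net $(a_i,a_i^*)$ in $\gra A$ which converges to $(y,y^*)$.

(ii): With the same net and $(z,z^*)\in\gra\At$, we get $0\leq\pair{z-a_i}{z^*-a_i^*}\to\pair{z-y}{z^*-y^*}$.

(iii)\&(iv): Take $(y,y^*)$ in the nonempty set $\dom F_A$. By (i), for every $t\in\RPP$,
\begin{align}
\pair{y}{y^*}+t\big(\pair{y}{u^*}+\pair{u}{y^*}\big)+t^2\pair{u}{u^*}
&\leq F_A(y+tu,y^*+tu^*)\nonumber\\
&\leq F_A(y,y^*)+t\sigma_A(u,u^*).
\end{align}
Divide by $t^2$ for (iii), by $t$ for (iv), and let $t\to\pinf$.
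\end{proof}

\subsection{Kernels}

The following functions will take the place of Legendre functions.

\begin{definition}
A function $f\in\Gamma_0(\XX)$ is a \emph{kernel} if $U_f\neq\emp$ and $V_f\neq\emp$. A kernel $f$ is \emph{regular} if $\partial f^*$ is at most single-valued and injective, the latter meaning that distinct points have disjoint images.
\end{definition}

If $f$ is a kernel, $U_f$ is dense in $\dom f$ and $V_f$ is dense in $\dom f^*$. Hence $\sigma_{U_f}=\sigma_{\dom f}$ and $\sigma_{V_f}=\sigma_{\dom f^*}$.

\begin{lemma}
\label{l:f}
Let $f$ be a kernel and let $(u,u^*)\in\XX^{**}\times\XX^*$.
\begin{enumerate}
\item If $\sigma_{U_f}(u^*)<\pinf$ and $\sigma_{V_f}(u)<\pinf$, then $\pair{u}{u^*}\leq0$.
\item If $w\in\ran\partial f^*$, then $\pair{w}{u^*}\leq\sigma_{U_f}(u^*)$. The inequality is strict if $f$ is regular and $u^*\neq0$.
\item If $f$ is regular, then $\dom\partial f^*=V_f$, $f^*$ is G\^ateaux differentiable on $V_f$, and $\nabla f^*$ is strictly monotone. Moreover, $f$ is G\^ateaux differentiable on $U_f$, where $\nabla f^*\circ\nabla f=\Id$.
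\end{enumerate}
\end{lemma}
\begin{proof}
(i): Since $\sigma_{\partial f}(u,u^*)\leq\sigma_{U_f}(u^*)+\sigma_{V_f}(u)$, this follows from Lemmas~\ref{l:known}(i) and \ref{l:A}(iii).

(ii): If $w\in\partial f^*(y^*)$, then $\pair{w}{u^*}\leq f^*(y^*+u^*)-f^*(y^*)\leq\sigma_{\dom f}(u^*)$. Equality in the first inequality implies $w\in\partial f^*(y^*+u^*)$, and hence $u^*=0$ if $f$ is regular.

(iii): On $V_f$, $f^*$ is continuous and has exactly one subgradient, so it is G\^ateaux differentiable there. If $y^*\in\dom\partial f^*\smallsetminus V_f$, separation gives a nonzero $v\in\XX^{**}$ normal to $\dom f^*$ at $y^*$. Then $\partial f^*(y^*)+v\subset\partial f^*(y^*)$, which contradicts single-valuedness. Next, if $\pair{\nabla f^*(y^*)-\nabla f^*(z^*)}{y^*-z^*}=0$, both subgradient inequalities between $y^*$ and $z^*$ are equalities. Thus $\nabla f^*(y^*)\in\partial f^*(z^*)$ and $y^*=z^*$. Finally, let $x\in U_f$. Then $f$ is continuous at $x$ and, by injectivity, the nonempty set $\partial f(x)=\menge{x^*\in\XX^*}{x\in\partial f^*(x^*)}$ is a singleton.
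\end{proof}

\begin{remark}\
\label{r:leg}
\begin{enumerate}
\item In a reflexive space, the regular kernels are the Legendre functions. Indeed, a Legendre function is a regular kernel by \cite[Corollary~5.5, Theorems~5.6 and 5.10]{BBC01}. Conversely, if $f$ is a regular kernel, so is $f^*$ since $\partial f=(\partial f^*)^{-1}$. By Lemma~\ref{l:f}(iii), $\partial f$ and $\partial f^*$ are single-valued on their domains $U_f$ and $V_f$, where they are locally bounded, and $f$ is strictly convex on $U_f$. This is \cite[Definition~5.2]{BBC01}.
\item In every Banach space, $\|\cdot\|^2/2$ is a kernel. On $c_0$, the function equal to $-\sum_n2^{-n}\sqrt{1-\xi_n^2}$ on the closed unit ball and to $\pinf$ elsewhere is a regular kernel. Its conjugate on $\ell^1$ is $(\eta_n)\mapsto\sum_n\sqrt{\eta_n^2+4^{-n}}$.
\end{enumerate}
\end{remark}

\subsection{Decompositions}

\begin{definition}
Let $f$ be a kernel and let $A\colon\XX\to2^{\XX^*}$ be of type (D). An \emph{$(f,A)$-decomposition} of $x\in\XX$ is a pair $(p,p^*)\in\gra\At$ such that $x\in p+\partial f^*(p^*)$.
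\end{definition}

The next proof follows \cite{SZ}; see \cite{Rocco} for related statements.

\begin{proposition}
\label{p:dual}
Let $f$ be a kernel, let $A\colon\XX\to2^{\XX^*}$ be of type {\rm(D)}, let $h$ be a representative of $A$, and let $x\in\XX$ be such that $\dom h$ meets $(x-U_f)\times V_f$. Then
\begin{equation}
\label{e:energy}
\inf_{(y,y^*)\in\XX\times\XX^*}\big(h(y,y^*)+f(x-y)+f^*(y^*)-\pair{x}{y^*}\big)=0,
\end{equation}
and $x$ has an $(f,A)$-decomposition $(p,p^*)$ such that $\pair{p}{p^*}=h^*(p^*,p)$.
\end{proposition}
\begin{proof}
Set $k\colon(y,y^*)\mapsto f(x-y)+f^*(y^*)-\pair{x}{y^*}$. Then $\inte\dom k=(x-U_f)\times V_f$ and, by the Fenchel--Young inequality, $k\geq-\pair{\cdot}{\cdot}\geq-h$. Lemma~\ref{l:FR} provides $(p^*,p)\in\XX^*\times\XX^{**}$ such that
\begin{equation}
\label{e:d1}
0\leq\inf(h+k)(\XX\times\XX^*)=-h^*(p^*,p)-k^*(-p^*,-p).
\end{equation}
Since $h=\pair{\cdot}{\cdot}$ on $\gra A$, Lemma~\ref{l:A}(i) gives
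\begin{equation}
\label{e:d2}
h^*(p^*,p)\geq F_A(p,p^*)\geq\pair{p}{p^*},
\end{equation}
whereas
\begin{equation}
\label{e:d3}
k^*(-p^*,-p)=f^*(p^*)+f^{**}(x-p)-\pair{x}{p^*}\geq-\pair{p}{p^*}.
\end{equation}
Hence all the inequalities in \eqref{e:d1}--\eqref{e:d3} are equalities. From \eqref{e:d1} we get \eqref{e:energy}, from \eqref{e:d2} we get $(p,p^*)\in\gra\At$ and $\pair{p}{p^*}=h^*(p^*,p)$, and from \eqref{e:d3} we get $x-p\in\partial f^*(p^*)$.
\end{proof}

\section{Main results}
\label{sec:3}

The decomposable points will be described in two ways: directly, and by inequalities indexed by
\begin{equation}
\OO=\menge{(u,u^*)\in\XX^{**}\times\XX^*}{(u,u^*)\neq(0,0)\;\text{and}\;\pair{u}{u^*}=0}.
\end{equation}

\begin{theorem}
\label{t:1}
Let $f$ be a kernel, let $A\colon\XX\to2^{\XX^*}$ be of type {\rm(D)}, let $h$ be a representative of $A$, and let $x\in\XX$. Set
\begin{equation}
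\label{e:Es}
E=U_f+A^{-1}(V_f)\quad\text{and}\quad s\colon(u,u^*)\mapsto\sigma_A(u,u^*)+\sigma_{U_f}(u^*)+\sigma_{V_f}(-u).
\end{equation}
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item $x\in E$.
\item $\dom h$ meets $(x-U_f)\times V_f$.
\item $(\forall(u,u^*)\in\OO)$ $\pair{x}{u^*}<s(u,u^*)$.
\end{enumerate}
\item If $x\in E$, then \eqref{e:energy} holds and $x$ has an $(f,A)$-decomposition $(p,p^*)$ such that $\pair{p}{p^*}=h^*(p^*,p)$.
\item If $x$ has an $(f,A)$-decomposition, then $(\forall(u,u^*)\in\OO)$ $\pair{x}{u^*}\leq s(u,u^*)$.
\item $E$ is open and convex. If it is nonempty, it is the interior of the set of points which have an $(f,A)$-decomposition.
\item Suppose that $f$ is regular. Then $x$ has an $(f,A)$-decomposition if and only if $x\in E$. In that case the decomposition is unique and
\begin{equation}
\label{e:main}
x=(\Id+\nabla f^*\circ\At)^{-1}x+\nabla f^*\big((\nabla f^*+\At^{-1})^{-1}x\big).
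\end{equation}
\item Suppose that $f$ is regular and that $x\in E\cap U_f$. Then
\begin{equation}
f(x)=\inf_{(y,y^*)\in\XX\times\XX^*}\big(h(y,y^*)+f(x-y)+D_{f^*}(y^*,\nabla f(x))\big).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
A nonzero continuous linear functional has no maximizer on an open set. Therefore
\begin{equation}
\label{e:open}
(\forall(u,u^*)\in\OO)(\forall(w,w^*)\in U_f\times V_f)\quad\pair{w}{u^*}-\pair{u}{w^*}<\sigma_{U_f}(u^*)+\sigma_{V_f}(-u).
\end{equation}

(i), (a)$\Rightarrow$(c): There exists $(a,a^*)\in\gra A$ such that $x-a\in U_f$ and $a^*\in V_f$. For every $(u,u^*)\in\OO$, \eqref{e:open} yields
\begin{equation}
\pair{x}{u^*}=\big(\pair{a}{u^*}+\pair{u}{a^*}\big)+\big(\pair{x-a}{u^*}-\pair{u}{a^*}\big)<s(u,u^*).
\end{equation}

(i), (c)$\Rightarrow$(b): Suppose that (b) fails. Then the convex set $\dom h$, which contains $\gra A$, can be separated from the nonempty open convex set $(x-U_f)\times V_f$. Thus, for some nonzero $(u,u^*)\in\XX^{**}\times\XX^*$,
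\begin{equation}
\sigma_A(u,u^*)\leq\pair{x}{u^*}-\sigma_{U_f}(u^*)-\sigma_{V_f}(-u).
\end{equation}
In particular, these three support functions take finite values here. Lemma~\ref{l:A}(iii) gives $\pair{u}{u^*}\leq0$ and Lemma~\ref{l:f}(i) gives $\pair{-u}{u^*}\leq0$. Hence $(u,u^*)\in\OO$ and $s(u,u^*)\leq\pair{x}{u^*}$, so that (c) fails.

(i), (b)$\Rightarrow$(a): Take $(y,y^*)\in\dom h$ such that $w=x-y\in U_f$ and $y^*\in V_f$. Choose $\delta\in\RPP$ so that the open balls of radius $2\delta$ about $w$ and $y^*$ lie in $U_f$ and $V_f$, respectively. We shrink the two domains towards these points by setting
\begin{equation}
g\colon z\mapsto\tfrac14f(2z-w)+\tfrac12\pair{z}{y^*},\quad\text{so that}\quad g^*\colon z^*\mapsto\tfrac14f^*(2z^*-y^*)+\tfrac14\pair{w}{2z^*-y^*}.
\end{equation}
Then $\dom g=(w+\dom f)/2$ and $\dom g^*=(y^*+\dom f^*)/2$. Hence $g$ is a kernel and $(y,y^*)\in(x-U_g)\times V_g$. Moreover, $F_A(y,y^*)<\pinf$ by Lemma~\ref{l:known}(ii). Proposition~\ref{p:dual}, applied to $g$ and to the representative $F_A$, therefore provides $(z,z^*)\in\XX\times\XX^*$ such that
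\begin{equation}
F_A(z,z^*)-\pair{z}{z^*}\leq F_A(z,z^*)+g(x-z)+g^*(z^*)-\pair{x}{z^*}<\delta^2/4.
\end{equation}
In particular, $x-z\in\dom g$ and $z^*\in\dom g^*$. Let $(a,a^*)\in\gra A$ be as in Lemma~\ref{l:known}(iii). Then
\begin{equation}
x-a\in\tfrac12\big(w+2(z-a)+\dom f\big)\subset\tfrac12(U_f+\dom f)\subset U_f
\end{equation}
and, likewise, $a^*\in(y^*+2(a^*-z^*)+\dom f^*)/2\subset V_f$. Thus $x\in E$.

(ii): Combine (i) and Proposition~\ref{p:dual}.

(iii): Let $(p,p^*)$ be a decomposition of $x$ and let $(u,u^*)\in\OO$. Lemma~\ref{l:A}(i)\&(iv), Lemma~\ref{l:f}(ii), and the inclusion $p^*\in\dom f^*$ yield, respectively,
\begin{equation}
\label{e:three}
\pair{p}{u^*}+\pair{u}{p^*}\leq\sigma_A(u,u^*),\quad\pair{x-p}{u^*}\leq\sigma_{U_f}(u^*),\quad-\pair{u}{p^*}\leq\sigma_{V_f}(-u).
\end{equation}
Adding these inequalities gives the claim.

(iv): $E$ is open because $U_f$ is, and convex by (i). By (ii), it lies in the interior of the set $C$ of decomposable points. Conversely, let $x_0\in E$ and $z\in\inte C$. Then $z=\lambda x_0+(1-\lambda)x_1$ for some $x_1\in C$ and $\lambda\in\left]0,1\right[$. By (i) for $x_0$ and (iii) for $x_1$, $z$ satisfies (c). Hence $z\in E$.

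(v): In view of (ii), we may assume that $x$ has a decomposition $(p,p^*)$. Let $(u,u^*)\in\OO$. If $u^*\neq0$, the second inequality in \eqref{e:three} is strict by Lemma~\ref{l:f}(ii). If $u\neq0$, the third is strict since $p^*\in V_f$ by Lemma~\ref{l:f}(iii). Thus (c) holds and $x\in E$. If $(r,r^*)$ is also a decomposition of $x$, Lemma~\ref{l:A}(ii) gives
\begin{equation}
0\leq\pair{p-r}{p^*-r^*}=-\pair{\nabla f^*(p^*)-\nabla f^*(r^*)}{p^*-r^*}.
\end{equation}
By strict monotonicity $p^*=r^*$, and then $p=r$. Finally, $(\Id+\nabla f^*\circ\At)^{-1}x$ and $(\nabla f^*+\At^{-1})^{-1}x$ are the sets of first and second components of the decompositions of $x$. They reduce to $p$ and $p^*$, which gives \eqref{e:main}.

(vi): By Lemma~\ref{l:f}(iii) and the identity $f(x)+f^*(\nabla f(x))=\pair{x}{\nabla f(x)}$,
\begin{equation}
\label{e:breg}
(\forall y^*\in\XX^*)\quad D_{f^*}(y^*,\nabla f(x))=f(x)+f^*(y^*)-\pair{x}{y^*}.
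\end{equation}
It remains to insert this in \eqref{e:energy}.
\end{proof}

For subdifferentials, the variables in \eqref{e:energy} separate and we obtain Proposition~\ref{p:CR} without reflexivity or the Legendre property.

\begin{corollary}
\label{c:sub}
Let $f$ be a kernel and let $\varphi\in\Gamma_0(\XX)$ and $x\in\XX$ satisfy \eqref{e:CR}. Then $\varphi^{**}+f^{**}(x-\cdot)$ has a minimizer $p\in\XX^{**}$ and $\varphi^*+f^*-\pair{x}{\cdot}$ has a minimizer $p^*\in\XX^*$. They are unique if $f$ is regular, and any two such minimizers satisfy the following.
\begin{enumerate}
\item $(\varphi\infconv f)(x)+\varphi^*(p^*)+f^*(p^*)-\pair{x}{p^*}=0$.
\item $x\in p+\partial f^*(p^*)$.
\item $\pair{p}{p^*}=\varphi^{**}(p)+\varphi^*(p^*)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Set $A=\partial\varphi$ and $h\colon(y,y^*)\mapsto\varphi(y)+\varphi^*(y^*)$. For nonempty convex sets $C$ and $D$ with $\inte C\neq\emp$, we have $\sri(C+D)=\inte(C+D)=(\inte C)+D$. Hence \eqref{e:CR} says that $V_f\cap\dom\varphi^*\neq\emp$ and $x\in U_f+\dom\varphi$, which is condition (b) in Theorem~\ref{t:1}(i). Thus $x$ has a decomposition, which is unique if $f$ is regular. The sum of the two objective functions, evaluated at $y\in\XX^{**}$ and $y^*\in\XX^*$, is
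\begin{equation}
\big(\varphi^{**}(y)+\varphi^*(y^*)-\pair{y}{y^*}\big)+\big(f^{**}(x-y)+f^*(y^*)-\pair{x-y}{y^*}\big).
\end{equation}
Both terms are nonnegative and, by Lemma~\ref{l:known}(i), they both vanish exactly when $(y,y^*)$ is a decomposition of $x$. The pairs of minimizers are therefore the decompositions of $x$, and they satisfy (ii) and (iii). Finally, (i) is \eqref{e:energy}.
\end{proof}

By Remark~\ref{r:leg}(i) and \eqref{e:breg}, Corollary~\ref{c:sub} contains Proposition~\ref{p:CR}. For general operators, however, \eqref{e:H} is not sufficient, even in the plane.

\begin{example}
\label{ex:1}
Let $\XX=\RR^2$, let $f$ be the Legendre function $(\xi_1,\xi_2)\mapsto-\ln\xi_1-\ln\xi_2$ with domain $U_f=\RPP^2$, and let $A\colon(\xi_1,\xi_2)\mapsto(\xi_2,1-\xi_1)$. Then $A$ is maximally monotone and bijective, so \eqref{e:H} holds for every $x$. However, $V_f=-U_f$ and $E=\left]1,\pinf\right[\times\RR$. Thus, neither term of \eqref{e:res} exists at $x=(1/2,1)\in U_f$.
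\end{example}

We now identify the operators for which such a failure cannot occur.

\begin{definition}
A maximally monotone operator $A\colon\XX\to2^{\XX^*}$ is \emph{orthogonally rectangular} if, for every $(u,u^*)\in\OO$,
\begin{equation}
\label{e:or}
\sigma_A(u,u^*)=\sigma_{\dom A}(u^*)+\sigma_{\ran A}(u).
\end{equation}
\end{definition}

In \eqref{e:or}, the inequality $\leq$ always holds, and so does equality if $u=0$ or $u^*=0$. By Lemma~\ref{l:A}(iv), a rectangular operator of type (D) is orthogonally rectangular.

\begin{theorem}
\label{t:2}
Let $A\colon\XX\to2^{\XX^*}$ be of type {\rm(D)} and consider the following statements.
\begin{enumerate}
\item $A$ is orthogonally rectangular.
\item For every kernel $f$, every $x$ satisfying \eqref{e:H} has an $(f,A)$-decomposition.
\item For every Legendre function $f$, \eqref{e:H} implies \eqref{e:res}.
\item $\ri\dom A\times\ri\ran A\subset\dom F_A$, where $\ri$ is the interior relative to the affine hull.
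\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent. They are equivalent to {\rm(iii)} if $\XX$ is reflexive, and to {\rm(iv)} if $\XX$ is finite-dimensional.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): By \eqref{e:H}, there exist $b^*\in V_f\cap\ran A$ and $a\in\dom A$ such that $x-a\in U_f$. Applying \eqref{e:open} to $(x-a,b^*)$, we obtain
\begin{equation}
\label{e:naive}
(\forall(u,u^*)\in\OO)\quad\pair{x}{u^*}<\sigma_{\dom A}(u^*)+\sigma_{\ran A}(u)+\sigma_{U_f}(u^*)+\sigma_{V_f}(-u).
\end{equation}
By \eqref{e:or}, the right-hand side is $s(u,u^*)$, and Theorem~\ref{t:1}(i)\&(ii) applies.

(ii)$\Rightarrow$(i): Suppose that (i) fails. Then there exist $(u,u^*)\in\OO$, $a\in\dom A$, and $b^*\in\ran A$ such that
\begin{equation}
\varepsilon=\pair{a}{u^*}+\pair{u}{b^*}-\sigma_A(u,u^*)>0,
\end{equation}
and necessarily $u^*\neq0$. Fix $\rho\in\RPP$ such that $\rho\|u\|<\varepsilon/2$ and define $f\in\Gamma_0(\XX)$ by
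\begin{equation}
\label{e:test}
f\colon y\mapsto
\begin{cases}
\pair{y}{b^*}+\rho\sqrt{1+\|y\|^2}-\ln\big(-\pair{y}{u^*}\big),&\text{if}\;\;\pair{y}{u^*}<0;\\
\pinf,&\text{otherwise.}
\end{cases}
\end{equation}
Then $U_f=\dom f$ and $\sigma_{U_f}(u^*)=0$. Let $B^*$ be the closed unit ball of $\XX^*$. The first two summands in \eqref{e:test} are finite and continuous, so $f^*$ is the infimal convolution of the conjugates of the three summands. Hence
\begin{equation}
\dom f^*=b^*+\rho B^*+\RPP u^*.
\end{equation}
It follows that $b^*\in V_f$, so that $f$ is a kernel, and, since $\pair{u}{u^*}=0$, that $\sigma_{V_f}(-u)=\rho\|u\|-\pair{u}{b^*}$. Now take $w\in\XX$ such that $\pair{w}{u^*}=-\varepsilon/2$ and set $x=w+a$. Then \eqref{e:H} holds, while
\begin{equation}
s(u,u^*)=\pair{a}{u^*}-\varepsilon+\rho\|u\|<\pair{a}{u^*}-\varepsilon/2=\pair{x}{u^*}.
\end{equation}
By Theorem~\ref{t:1}(iii), $x$ has no $(f,A)$-decomposition.

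For the next two implications, $\XX$ is reflexive.

(ii)$\Rightarrow$(iii): Remark~\ref{r:leg}(i) and Theorem~\ref{t:1}(v).

(iii)$\Rightarrow$(i): Neither statement is affected by an equivalent renorming. We may thus assume that $\XX$ is strictly convex and smooth \cite{Aspl}. If (i) fails, the kernel \eqref{e:test} is then strictly convex and G\^ateaux differentiable on its open domain. Hence $\partial f$ and its inverse $\partial f^*$ are at most single-valued and injective. By Remark~\ref{r:leg}(i), $f$ is a Legendre function, and (iii) fails.

For the last two implications, we identify $\XX$ and $\XX^*$ with a Euclidean space.

(iv)$\Rightarrow$(i): By \cite[Theorem~12.41]{RW}, $\ri\dom A\times\ri\ran A$ is dense in $\dom A\times\ran A$. Now use Lemma~\ref{l:A}(iv).

(i)$\Rightarrow$(iv): Suppose that $(y,y^*)\in\ri\dom A\times\ri\ran A$ and $F_A(y,y^*)=\pinf$. Set
\begin{equation}
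L=(\ran A-\ran A)^\bot\times(\dom A-\dom A)^\bot.
\end{equation}
Let $(v,v^*)\in L$. By maximality, adding $(0,v^*)$ or $(v,0)$ to a point $(a,a^*)\in\gra A$ gives a point of $\gra A$, and this does not change $\pair{a-y}{a^*-y^*}$. Hence there is a sequence $(a_n,a_n^*)$ in $\gra A\cap L^\bot$ such that $0>\pair{a_n-y}{a_n^*-y^*}\to-\infty$. Then $t_n=\|(a_n,a_n^*)\|\to\pinf$ and, passing to a subsequence, $(a_n,a_n^*)/t_n$ converges to a unit vector $(u,u^*)\in L^\bot$. For every $(a,a^*)\in\gra A$,
\begin{equation}
\pair{a_n-y}{a_n^*-y^*}<0\leq\pair{a_n-a}{a_n^*-a^*}.
\end{equation}
Dividing by $t_n^2$ and taking the limit gives $\pair{u}{u^*}=0$. Subtracting the left-hand side from the right-hand side and dividing by $t_n$ gives, in the limit, $\pair{y-a}{u^*}+\pair{u}{y^*-a^*}\geq0$. Therefore, by \eqref{e:or},
\begin{equation}
\sigma_{\dom A}(u^*)+\sigma_{\ran A}(u)=\sigma_A(u,u^*)\leq\pair{y}{u^*}+\pair{u}{y^*}.
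\end{equation}
Thus $u^*$ and $u$ attain their maxima over $\dom A$ and $\ran A$, respectively, at relative interior points, and they are constant on these sets. This means that $(u,u^*)\in L$, a contradiction.
\end{proof}

Exchanging $\XX$ and $\XX^*$ gives an exact range formula, as well as a converse of the Br\'ezis--Haraux theorem.

\begin{corollary}
\label{c:BH}
Let $\XX$ be reflexive and let $B\colon\XX\to2^{\XX^*}$ be maximally monotone.
\begin{enumerate}
\item For every Legendre function $g\in\Gamma_0(\XX)$, $\ran(\nabla g+B)=\ran\nabla g+B(\inte\dom g)$.
\item $B$ is orthogonally rectangular if and only if $\ran(\nabla g+B)=\ran\nabla g+\ran B$ for every Legendre function $g\in\Gamma_0(\XX)$ such that $\dom B\cap\inte\dom g\neq\emp$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorems~\ref{t:1}(v) and \ref{t:2} in $\XX^*$, with $f=g^*$ and $A=B^{-1}$. Here $U_f=\ran\nabla g$, $V_f=\inte\dom g$, and the decomposable points are those of $\ran(\nabla g+B)$. Orthogonal rectangularity is preserved under inversion.
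\end{proof}

By Theorem~\ref{t:2}, in finite dimensions the rectangularity hypothesis of Br\'ezis and Haraux is necessary up to relative boundaries. In infinite dimensions it is far from necessary.

\begin{example}
Let $\XX=\ell^2$, with canonical basis $(e_n)_{n\geq0}$. For $y=(\eta_n)_{n\geq0}$, set
\begin{equation}
\tau(y)=\sup_{n\geq1}\min\{|\eta_n|,n\}\quad\text{and}\quad Ay=y-2\tau(y)e_0.
\end{equation}
Given $y$ and $z$ in $\XX$, set $\alpha=|\pair{y-z}{e_0}|$ and $\beta=(\|y-z\|^2-\alpha^2)^{1/2}$. Then $|\tau(y)-\tau(z)|\leq\beta$ and hence $\pair{y-z}{Ay-Az}\geq(\alpha-\beta)^2$. Thus $A$ is continuous and monotone, hence maximally monotone. It is bijective, with inverse $y\mapsto y+2\tau(y)e_0$.

Let $(u,u^*)\in\OO$ and set $v=u+u^*\neq0$. Since the coordinates of $v$ tend to $0$, $\tau(tv)/t\to0$ as $t\to\pinf$. Hence
\begin{equation}
\sigma_A(u,u^*)\geq\pair{tv}{u^*}+\pair{u}{A(tv)}=t\|v\|^2-2\tau(tv)\pair{u}{e_0}\to\pinf.
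\end{equation}
So $A$ is orthogonally rectangular, and \eqref{e:res} holds for every Legendre function $f$ and every $x\in\XX$. On the other hand, for $n\geq1$, $A(ne_n+ne_0)=ne_n-ne_0$ and therefore
\begin{equation}
F_A(y,y^*)\geq n\big(\pair{y+y^*}{e_n}+\pair{y^*-y}{e_0}\big).
\end{equation}
Consequently, $\dom F_A$ lies in the half-space $\menge{(y,y^*)}{\pair{y^*-y}{e_0}\leq0}$. It is not even dense in $\dom A\times\ran A=\XX\times\XX$.
\end{example}

Our last theorem fixes the kernel and lets the operator vary.

\begin{theorem}
\label{t:3}
Let $f$ be a kernel. Then the following are equivalent.
\begin{enumerate}
\item $\pair{u}{u^*}\neq0$ for all nonzero $u\in\XX^{**}$ and nonzero $u^*\in\XX^*$ such that $\sigma_{V_f}(u)<\pinf$ and $\sigma_{U_f}(u^*)<\pinf$.
\item For every $A\colon\XX\to2^{\XX^*}$ of type {\rm(D)}, every $x$ satisfying \eqref{e:H} has an $(f,A)$-decomposition.
\end{enumerate}
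If {\rm(i)} fails then, for every $x\in\XX$, there is a continuous affine operator $A$ of type {\rm(D)} such that \eqref{e:H} holds and $x$ has no $(f,A)$-decomposition.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Let $(u,u^*)\in\OO$. If $u\neq0$ and $u^*\neq0$, then $s(u,u^*)=\pinf$ by (i). Otherwise \eqref{e:or} holds, and \eqref{e:naive}, which depends only on \eqref{e:H}, gives $\pair{x}{u^*}<s(u,u^*)$. We conclude by Theorem~\ref{t:1}(i)\&(ii).

(ii)$\Rightarrow$(i): It is enough to prove the last assertion. Let $x\in\XX$ and suppose that (i) fails. After a change of sign, there exist $u\neq0$ and $u^*\neq0$ such that $\pair{u}{u^*}=0$ and $\mu=\sigma_{U_f}(u^*)+\sigma_{V_f}(-u)<\pinf$. Take $b^*\in V_f$, and then $e^*\in\XX^*$ and $c\in\XX$ such that
\begin{equation}
\label{e:c}
\pair{u}{e^*}=1\quad\text{and}\quad\pair{c}{u^*}+\pair{u}{b^*}+\mu<\pair{x}{u^*}.
\end{equation}
Define
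\begin{equation}
S\colon\XX^{**}\to\XX^*\colon y\mapsto\pair{y}{e^*}u^*-\pair{y}{u^*}e^*\quad\text{and}\quad A\colon\XX\to\XX^*\colon y\mapsto b^*+S(y-c).
\end{equation}
Since $\pair{y}{Sz}=-\pair{z}{Sy}$ for all $y$ and $z$ in $\XX^{**}$, $A$ is monotone and, being continuous, maximally so. If $(y,y^*)\in\gra\At$, then
\begin{equation}
(\forall z\in\XX)\quad0\leq\pair{y-c-z}{y^*-b^*-Sz}=\pair{y-c}{y^*-b^*}-\pair{z}{y^*-b^*-S(y-c)},
\end{equation}
which forces $y^*=b^*+S(y-c)$. As $S$ is weak$^*$-to-norm continuous, Goldstine's theorem shows that $A$ is of type (D). Moreover, $\dom A=\XX$ and $Ac=b^*\in V_f$, so \eqref{e:H} holds. Finally, $\pair{u}{Sz}=-\pair{z}{u^*}$ for every $z\in\XX$, whence $\sigma_A(u,u^*)=\pair{c}{u^*}+\pair{u}{b^*}$. By \eqref{e:c}, $s(u,u^*)<\pair{x}{u^*}$, and Theorem~\ref{t:1}(iii) rules out a decomposition.
\end{proof}

Condition (i) of Theorem~\ref{t:3} holds if $\dom f=\XX$ or $\dom f^*=\XX^*$, but not only then. On $\RR^2$, let $f$ be the Legendre function $(\xi_1,\xi_2)\mapsto-\ln(\xi_2-\xi_1^2)$, with domain $\{\xi_2>\xi_1^2\}$. Then $V_f=\RR\times\left]-\infty,0\right[$. The nonzero points of $\dom\sigma_{U_f}$ are those of $V_f$, and the nonzero points of $\dom\sigma_{V_f}$ are those of $\{0\}\times\RPP$, so (i) holds. For this barrier, unlike that of Example~\ref{ex:1}, \eqref{e:H} implies \eqref{e:res} for every maximally monotone operator.

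\begin{remark}
In nonreflexive spaces, neither the bidual nor the type (D) assumption can be removed from Theorem~\ref{t:1}.
\begin{enumerate}
\item If $\XX$ is not reflexive, James's theorem provides $x^*\in\XX^*$ which does not attain its norm. Take $f=\|\cdot\|^2/2$ and $A\colon y\mapsto x^*$. Then $E=\XX$ and $\partial f^*(x^*)\cap\XX=\emp$, so every decomposition $(p,p^*)$ has $p\notin\XX$.
\item Let $A$ be maximally monotone and let $h$ be a representative of $A$. For the kernels $f=\|\cdot\|^2/2+\pair{\cdot}{x^*}$, where $x^*\in\XX^*$, we have $E=\XX$. The validity of \eqref{e:energy} for all these kernels and all $x\in\XX$ is condition~3 of \cite[Theorem~1.2]{MS09}. By that theorem and \cite{MS10}, it forces $A$ to be of type (D).
\end{enumerate}
\end{remark}

\end{document}
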